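\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}

\begin{document}

\title[Non-orientable genus two trisections]{Classification of non-orientable genus two trisections and surgery on tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

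\begin{abstract}
We classify the genus two trisections of closed, non-orientable four-manifolds up to diffeomorphism. Each irreducible one has finite cyclic fundamental group and is determined by the three generators of this group that come from its sectors, and we find exactly which triples of generators occur. As an application, we determine the tunnel number one knots in $S^1\tw S^2$ that have an integral surgery to $S^1\tw S^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gay and Kirby \cite{GK} showed that a closed, orientable, smooth four-manifold can be cut into three 1--handlebodies that meet along a surface. The genus of this surface plays the part that Heegaard genus plays in dimension three, and a basic problem in the subject is to list the decompositions of small genus. In the following definition, neither the manifold nor the handlebodies need be orientable.

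\begin{definition}
A \emph{$(g;k_1,k_2,k_3)$--trisection} of a closed, connected four-manifold $X$ is a decomposition into \emph{sectors} $X=X_1\cup X_2\cup X_3$ such that
\begin{itemize}
\item $X_i$ is built from one 0--handle and $k_i$ 1--handles;
\item $H_\alpha=X_3\cap X_1$, $H_\beta=X_1\cap X_2$, and $H_\gamma=X_2\cap X_3$ are three-dimensional handlebodies, each built from one 0--handle and $g$ 1--handles; and
\item $\Sigma=X_1\cap X_2\cap X_3$ is the common boundary of $H_\alpha$, $H_\beta$, and $H_\gamma$.
\end{itemize}
We call $g$ the \emph{genus}. A trisection is \emph{reducible} if it is a connected sum of two trisections of positive genus.
\end{definition}

For orientable manifolds, genus two is understood. Meier and Zupan \cite{MZ} treated the balanced case. Meier, Schirmer, and Zupan \cite{MSZ} proved that a trisection with some $k_i\geq g-1$ is a sum of genus one trisections, which covers the rest. The resulting list is finite, and its only irreducible member is a trisection of $S^2\times S^2$.

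The non-orientable theory is developed in \cite{ST,MN}. Here the only trisection of genus one is the $(1;1,1,1)$--trisection $\Nn$ of $S^1\tw S^3$ (see \cite{Kep}), and Baykur and Morgan \cite{BM} have found infinite families in genus three. The problem of genus two was raised by Miller and Naylor \cite[Question 5.5 and Remark 5.6]{MN}, who point out two difficulties. First, the orientable argument rests on Gabai's theorem on surgery in $S^1\times S^2$ \cite{Gabai}, whose analogue fails in $S^1\tw S^2$, as the genus two trisection of $\RP^4$ shows. Second, passing to the orientation cover leads to $(3;1,1,1)$--trisections, which are the subject of a conjecture of Meier \cite{Meier}. (See \cite{AZ} for the weakly reducible case.)

In this paper, we give the complete classification. Suppose that $\T$ is a $(2;1,1,1)$--trisection of $X$ and that $\pi_1(X)\cong\Z/2p$ with $p\geq1$. A generator of $\pi_1(X_i)\cong\Z$ maps to a generator $\nu_i$ of $\pi_1(X)$, well-defined up to sign. These are the Nielsen classes that Islambouli \cite{Isl} introduced to tell trisections apart.

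\begin{definition}
The \emph{type} of $\T$ is $(p;q_1,q_2,q_3)$, where $q_i$ is the unique integer such that $0\leq q_i<p$ and $\nu_{i+1}=\pm(p+q_i)\nu_i$, with indices taken modulo three.
\end{definition}

The three numbers $p+q_i$ are units modulo $2p$ with product $\pm1$. It follows that $q_i\equiv p+1\pmod 2$ and that $q_1q_2q_3\equiv p\pm1\pmod{2p}$. Our main result says that the type is a complete invariant, and that, unless some $q_i$ equals one, this last congruence is an equality for a suitable ordering of the sectors.

\begin{theorem}\label{thm:main}
Let $\T$ be a genus two trisection of a closed, non-orientable four-manifold $X$.
\begin{enumerate}
\item If $\T$ is reducible, then it is the connected sum of $\Nn$ and a genus one trisection of $S^4$, $\CP^2$, or $S^1\tw S^3$.
\item If $\T$ is irreducible, then it is a $(2;1,1,1)$--trisection, $\pi_1(X)$ is cyclic of finite even order, and $\T$ is determined up to diffeomorphism by its type.
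\item Up to permutation of the sectors, the types that occur are exactly
\begin{itemize}
\item[(a)] $(1;0,0,0)$;
\item[(b)] $(p;q_1,q_2,1)$, where $p$ is even, $0<q_1,q_2<p$, and $q_1q_2\equiv p\pm1\pmod{2p}$;
\item[(c)] $(q_1q_2q_3\pm1;q_1,q_2,q_3)$, where $q_1,q_2,q_3\geq2$ all have the same parity.
\end{itemize}
\end{enumerate}
\end{theorem}

Type (a) is the known trisection of $\RP^4$, and the proof gives an explicit diagram for each of the others. Together with \cite{MZ,MSZ}, this finishes the classification of genus two trisections of closed four-manifolds. One consequence is a congruence condition on the fundamental group.

\begin{corollary}\label{cor:groups}
A finite group is the fundamental group of a non-orientable four-manifold with a genus two trisection if and only if it is cyclic and its order is divisible by $4$ or congruent to $\pm2$ modulo $16$.
\end{corollary}

The strategy is taken from \cite{MSZ}. We use a Heegaard-Kirby diagram to view the trisection as a surgery on a knot, and we exploit the freedom to permute the sectors in order to choose the most convenient knot. Since no surgery theorem is available to quote, we analyze the knot exterior directly. It turns out to be encoded by a tree in a periodic tiling of the plane, and the surgery problem becomes a problem about arithmetic progressions modulo $2p$. As in \cite{MSZ}, the classification can then be read as a statement about surgery.

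\begin{corollary}\label{cor:knots}
Let $K\subset S^1\tw S^2$ be an orientation-preserving knot of tunnel number one that does not bound a disk. Then $K$ has an integral surgery to $S^1\tw S^2$ if and only if it is the knot in the Heegaard-Kirby diagram of a trisection from Theorem~\ref{thm:main}(3), for some ordering of the sectors. In this case, $K$ is a closed braid on $2p$ strands.
\end{corollary}

\subsection*{Conventions}

Manifolds are smooth, and diffeomorphisms of trisections respect the ordering of the sectors. We write $S^1\tw S^n$ for the non-orientable $S^n$--bundle over the circle. A \emph{meridian} of a handlebody is a non-separating curve in its boundary that bounds a disk, and a \emph{cut system} is a collection of disjoint meridians whose disks cut the handlebody into a ball. The Dehn filling of $E$ along a slope $\mu$ is denoted $E(\mu)$. Homology has integer coefficients unless we say otherwise.

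\section{Trisections and Heegaard-Kirby diagrams}\label{sec:HK}

In this section, we translate the problem into three dimensions and dispose of the reducible cases. If $X$ is non-orientable, then so are all the pieces of any trisection of $X$ \cite{ST}; in particular, each $k_i\geq1$. We need the non-orientable versions of the theorems of Laudenbach--Po\'enaru and Waldhausen.

\begin{theorem}\cite{MN}\label{thm:MN}
Every diffeomorphism of $\#^k(S^1\tw S^2)$ extends over the four-dimensional 1--handlebody that it bounds. Every Heegaard splitting of $\#^k(S^1\tw S^2)$ is obtained by stabilizing the standard splitting of genus $k$.
\end{theorem}

By the first statement, a trisection is determined by its \emph{spine} $H_\alpha\cup H_\beta\cup H_\gamma$.

From now on, $\Sigma$ is the boundary of a non-orientable handlebody of genus two. We call a two-sided curve $a\subset\Sigma$ \emph{characteristic} if its complement is orientable, or equivalently, if it is dual to $w_1(\Sigma)$. Cutting along such a curve yields a torus $F$ with two boundary components $a_+$ and $a_-$. The oriented boundary of $F$ is $2a$, so $a$ is null-homologous in any handlebody bounded by $\Sigma$.

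\begin{lemma}\label{lem:parallel}
Disjoint characteristic curves are parallel.
\end{lemma}

\begin{proof}
If $a$ and $a'$ are disjoint and characteristic, then $a\cup a'$ separates $\Sigma$, while $a'$ does not. Thus, $a'$ separates $a_+$ from $a_-$ in $F$, and one of the two pieces is an annulus.
\end{proof}

By Theorem \ref{thm:MN}, the two handlebodies in a genus two splitting of $S^1\tw S^2$ have a common characteristic meridian, and cutting along the corresponding sphere and capping off produces the genus one splitting of $S^3$.

\begin{definition}
A \emph{Heegaard-Kirby diagram} is a quadruple $(H,a,\mu,\mu')$, where $H$ is a non-orientable handlebody of genus two, $a\subset\partial H$ is characteristic, and $\mu$ and $\mu'$ are slopes at distance one on the boundary of the manifold $E$ obtained from $H$ by attaching a 2--handle along $a$, such that $E(\mu)\cong E(\mu')\cong S^1\tw S^2$.
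\end{definition}

The core of the filling $E(\mu)$ is a knot framed by $\mu'$, and $\partial H$ is a Heegaard surface for its exterior. We call it the \emph{knot} of the diagram. So this is the notion introduced in \cite{MSZ}, in the one case that we need.

\begin{lemma}\label{lem:HK}
Every Heegaard-Kirby diagram determines a non-orientable $(2;1,1,1)$--trisection, with $\partial X_1=E(\mu)$ and $\partial X_3=E(\mu')$, and every such trisection arises in this way.
\end{lemma}

\begin{proof}
Let $H_\alpha=H$. Form $H_\beta$ and $H_\gamma$ by attaching a 2--handle to $\Sigma\times I$ along $a$ and filling the torus boundary along $\mu$ and $\mu'$, respectively. Since the slopes have distance one, $H_\beta\cup H_\gamma\cong S^3\#(S^1\tw S^2)$, so we have the spine of a trisection. Conversely, given a trisection, let $a$ be a common characteristic meridian of $H_\beta$ and $H_\gamma$. Cutting these handlebodies along $a$ gives two solid tori, and we let $\mu$ and $\mu'$ be their meridians.
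\end{proof}

\begin{lemma}\label{lem:reducible}
Let $\T$ be a non-orientable genus two trisection. If some $k_i=2$, or if $\T$ has a diagram in which $a$ is a meridian of $H$, then $\T$ is one of the sums in Theorem \ref{thm:main}(1).
\end{lemma}

\begin{proof}
Suppose that $k_1=2$, say. Then $H_\alpha$ and $H_\beta$ have the same meridians, and a standard Heegaard diagram for $H_\alpha\cup H_\gamma$ exhibits $\T$ as $\Nn\#\Nn$ or as a stabilization of $\Nn$. In the other case, $a$ is a meridian of all three handlebodies. Cutting along it splits off a copy of $\Nn$ and leaves a $(1;0,0,0)$--trisection, which is a trisection of $\CP^2$.
\end{proof}

\section{Waves and models}\label{sec:models}

In this section, we put the pair $(H,a)$ into a normal form. Waves are the main tool in \cite{MZ}, and the principle that they detect the meridian of a tunnel number one knot appears, for orientable manifolds, in work of Berge \cite{Berge}. In our situation, there are two different meridians to detect, and this forces the waves to vanish somewhere.

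\begin{lemma}\label{lem:waves}
Let $(H,a,\mu,\mu')$ be a Heegaard-Kirby diagram in which $a$ is not a meridian of $H$. Then $H$ has a cut system $\{D_1,D_2\}$ such that each $D_i$ crosses $a$ always in the same direction.
\end{lemma}

\begin{proof}
Realize all curves as geodesics in a hyperbolic metric on $\Sigma$. A \emph{wave} of a curve $D\neq a$ is an arc of $D\cap F$ with both ends on $a_+$ or both ends on $a_-$. Since $D$ meets $a_+$ and $a_-$ equally often, it has equally many waves at each. Identify $\partial E$ with the torus obtained from $F$ by collapsing $a_+$ and $a_-$ to points, so that waves become loops.

These loops are essential. Indeed, no wave is boundary-parallel in $F$, so an inessential wave of $D$ at $a_+$ would bound a disk containing $a_-$, and then the waves of $D$ at $a_-$ would be boundary-parallel. A wave of $D$ at $a_+$ is disjoint from a wave of $D$ at $a_-$, so all the waves of $D$ have a common slope. For the same reason, disjoint curves that both have waves have the same slope.

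Let $c$ be a common characteristic meridian of $H_\alpha$ and $H_\beta$. By hypothesis $c\neq a$, so $c$ meets $a$ by Lemma \ref{lem:parallel}. Choose disks in $H_\beta$ bounded by $a$ and $c$ that meet only in arcs. An outermost arc in the disk bounded by $c$ cuts off a wave that is null-homotopic in the solid torus obtained by cutting $H_\beta$ along $a$. Thus, $c$ has waves of slope $\mu$. Likewise, a common characteristic meridian $b$ of $H_\alpha$ and $H_\gamma$ has waves of slope $\mu'$.

Any two cut systems of $H$ are related by slides. (See \cite{Joh}; the outermost arc argument does not use orientability.) Hence, there is a sequence of cut systems, the first containing $c$ and the last containing $b$, in which the curves of consecutive systems are disjoint or equal. If every system had a wave, then all of these waves would have the same slope. Since $\mu\neq\mu'$, some system has no waves.
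\end{proof}

\begin{remark}\label{rmk:unique}
The same argument shows that $a$ is the only common characteristic meridian of $H_\beta$ and $H_\gamma$, since another one would have waves of both slopes. So a trisection determines its Heegaard-Kirby diagram.
\end{remark}

Next, we describe the normal form. Fix an integer $p\geq1$, a non-empty proper subset $J\subset\Z/2p$ of consecutive residues, and odd residues $s$ and $t$ that together generate $\Z/2p$. Let $Z_1$ and $Z_2$ be copies of the cylinder $(\R/2p\Z)\times[-1,1]$, with circle coordinate $x$. Glue the top of $Z_2$ to the bottom of $Z_1$ by $x\mapsto x+s$, forming a circle $D_1$, and glue the top of $Z_1$ to the bottom of $Z_2$ by $x\mapsto x+t$, forming a circle $D_2$. Regard the result as the boundary of a solid torus with meridians $D_1$ and $D_2$.

In the middle circle of each cylinder, cut a slit along the interval spanned by $J$, extended by $1/3$ at both ends. Glue the two upper lips to each other and the two lower lips to each other, preserving $x$. This amounts to attaching a twisted 1--handle, and it produces a non-orientable handlebody $H$ with cut system $\{D_1,D_2\}$. The vertical segments with $x\in\Z$ close up to a multicurve $a\subset\partial H$, co-oriented by $dx$.

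\begin{definition}
The pair $(H,a)$ is called a \emph{model}. Let $e_1,e_2$ be the basis of $H_1(H)=\Z^2$ dual to $D_1,D_2$, where $e_i$ crosses $D_i$ upward. Define $\chi\colon\Z^2\to\Z/2p$ by $\chi(e_1)=s$ and $\chi(e_2)=t$, and set
$$L=\ker\chi,\qquad u=e_1+e_2,\qquad v=e_1-e_2.$$
\end{definition}

There is an equivalent description in terms of the four-holed sphere $P$ obtained by cutting $\partial H$ along $D_1\cup D_2$. Write $D_i^+$ for the copy of $D_i$ at the top of a cylinder and $D_i^-$ for the other copy. Each $x\in\Z/2p$ labels two arcs of $a\cap P$. If $x\in J$, they join $D_1^+$ to $D_2^+$ and $D_1^-$ to $D_2^-$. If $x\notin J$, they join $D_1^+$ to $D_2^-$ and $D_1^-$ to $D_2^+$. The gluings $D_1^+\to D_1^-$ and $D_2^+\to D_2^-$ add $s$ and $t$ to the labels.

Let $[a]\in H^1(\partial H)$ be the class that counts signed crossings with $a$, and orient the $D_i$ by increasing $x$. The function $x$ is well-defined on $P$ and jumps by $s$ and $t$ across $D_1$ and $D_2$, so
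\begin{equation}\label{eq:class}
[a](D_1)=[a](D_2)=2p\qquad\text{and}\qquad[a]\equiv-\chi\pmod{2p}.
\end{equation}

\begin{proposition}\label{prop:model}
If $(H,a,\mu,\mu')$ is a Heegaard-Kirby diagram in which $a$ is not a meridian of $H$, then $(H,a)$ is diffeomorphic to a model.
\end{proposition}

\begin{proof}
Take the cut system of Lemma \ref{lem:waves}, co-orient $a$, and orient each $D_i$ to cross $a$ positively. Since $a$ is not a meridian, it meets $D_1\cup D_2$. An orientation of the four-holed sphere $P$ now orients the arcs of $a\cap P$ so that each boundary circle is a source or a sink. The circles $D_i^+$ and $D_i^-$ are of the same kind if the 1--handle dual to $D_i$ is twisted, and of opposite kinds otherwise.

At least one handle is twisted, say the first. If the second were not, then counting the ends of arcs would show that $a$ misses $D_1$. Every arc would join $D_2^+$ to $D_2^-$, which is impossible because $a$ is null-homologous in $H$. So both handles are twisted, every arc joins some $D_1^\pm$ to some $D_2^\pm$, and $a$ meets $D_1$ and $D_2$ in the same number of points. This number is even, again because $a$ is null-homologous, and we call it $2p$.

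If $k$ arcs join $D_1^+$ to $D_2^+$, then $k$ arcs join $D_1^-$ to $D_2^-$, and there are $2p-k$ arcs of each of the other two kinds. If $k$ were $0$ or $2p$, then $a$ would represent $\pm2p(e_1\pm e_2)\neq0$. Thus, all four kinds occur. One arc of each kind cuts $P$ into two octagons, and every other arc is parallel to one of these four. We may therefore label the arcs by $\Z/2p$, increasing in the direction of the co-orientation, exactly as in a model with $|J|=k$.

The gluings preserve the co-orientation, so they act on the labels by translations $s$ and $t$, and (\ref{eq:class}) holds. Since $a$ is non-separating, $[a]$ is onto, so $s$ and $t$ generate $\Z/2p$. They are odd because $[a]$ reduces to $w_1$ and both handles are twisted.
\end{proof}

Different parameters can describe the same pair.

\begin{lemma}\label{lem:moves}
Each of the following moves turns a model into another model for the same pair $(H,a)$. In the last three, the homomorphism $\chi$ is unchanged.
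\begin{itemize}
\item[(M1)] Translate $J$, or replace $(J,\chi)$ with $(-J,-\chi)$.
\item[(M2)] Replace $(u,v)$ with $(u,-v)$.
\item[(M3)] Replace $(u,v)$ with $(v,u)$ and $J$ with its complement.
\item[(M4)] Provided that $J\cap(J+s)=\emptyset$, replace $(u,v)$ with $(u,v+2u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (M1), translate or negate $x$. For (M2), exchange $Z_1$ and $Z_2$. For (M3), exchange the names of $D_2^+$ and $D_2^-$. For (M4), push the slit in $Z_2$ upward along the vertical lines until it returns to the middle of $Z_2$. It passes through $Z_1$ at $J+s$, so it misses the other slit. This isotopy extends over the solid torus and drags one foot of the 1--handle once around it. After we shift the coordinate on $Z_2$ by $s+t$, we have a model with basis $(2e_1+e_2,-e_1)$ and gluing parameters $(2s+t,-s)$.
\end{proof}

\section{Dehn fillings of models}\label{sec:fillings}

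In this section, we decide which fillings of a model yield $S^1\tw S^2$.

The universal abelian cover of $H$ retracts onto the square grid in $\R^2$ with vertex set $\Z^2$. We identify each unit square with its center. Through each vertex $z$, draw an edge joining the squares $z\pm v/2$ if $\chi(z)\in J$, and joining the squares $z\pm u/2$ if $\chi(z)\notin J$. We call these \emph{$v$--edges} and \emph{$u$--edges}. They form two disjoint graphs, one on each color of the checkerboard. Since $s$ and $t$ are odd, $L$ preserves the colors, and hence both graphs.

Consider those lifts of components of $a$ that carry the label $\chi(z)$ at each vertex $z$ they visit. Every component has such a lift, and any two such lifts of one component differ by an element of $L$. By the description of $a\cap P$, these lifts run along the grid and turn at every vertex without crossing the edge drawn there. With their corners rounded, they are the boundary curves of a regular neighborhood of either graph. We call them the \emph{strands}. (They form one of the tilings known as Truchet patterns \cite{Smith}.)

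When $J=\{-n,\ldots,n\}$, we put $m=p-1-n$, and we declare the squares $z\pm u/2$ to be \emph{black} if $\chi(z)\equiv n\pmod2$.

\begin{lemma}\label{lem:tree}
Suppose that $a$ is a single characteristic curve. Then $|J|$ is odd, so we may take $J=\{-n,\ldots,n\}$. The black graph consists of the $L$--translates of a tree $S$ with $p$ vertices, $m$ $u$--edges, and $n$ $v$--edges, and $-S$ is one of these translates. Moreover, $H_1(\partial E)$ maps isomorphically onto $L\subset H_1(E)=\Z^2$.
\end{lemma}

\begin{proof}
Since $a$ is null-homologous in $H$, the strands are closed. They are translates of one another, so none encloses another, and each bounds a neighborhood of a finite tree. These trees all have the same color, and every square of that color is adjacent to a strand, so it belongs to one of the trees. There are $p$ orbits of such squares under $L$. Thus, each tree has $p$ vertices and $p-1$ edges.

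Let $\epsilon$ be the parity of $\chi(z)$ for which $z\pm u/2$ have the color of the trees. The orbits of $u$--edges of this color correspond to the residues of parity $\epsilon$ outside $J$, and the orbits of $v$--edges to the residues of the other parity inside $J$. The total is $p-1$ only if $J$ has odd length and its ends have parity $\epsilon$. So the trees are black, and the edges are as claimed. The map $z\mapsto-z$ preserves the black graph, so it permutes the trees.

Finally, the image of $H_1(F)$ in $H_1(\partial H)$ is $\ker[a]$. By (\ref{eq:class}), this maps into $L$. Any element of $L$ lifts to a class on which $[a]$ is a multiple of $2p$, and this lift can be corrected by a multiple of $D_1$. So $H_1(\partial E)\cong\Z^2$ maps onto $L\cong\Z^2$.
\end{proof}

From here on, $J=\{-n,\ldots,n\}$.

\begin{definition}
A \emph{height function} is a surjection $\Phi\colon\Z^2\to\Z$ through which $\chi$ factors. We define integers $\delta$, $A$, and $B$ by
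$$\chi\equiv(p+\delta)\Phi\pmod{2p},\qquad|\delta|<p,\qquad\Phi(u)=2A,\qquad\Phi(v)=2B.$$
We say that $\Phi$ is \emph{good} if there is an affine function $h\colon\R^2\to\R$ with linear part $\Phi$, taking odd integer values on the black squares, such that the black graph misses the lines $h\in2p\Z$.
\end{definition}

Note that $p+\delta$ is a unit modulo $2p$, that $\Phi(e_1)=A+B$ and $\Phi(e_2)=A-B$ are odd, and that $L=\Phi^{-1}(2p\Z)$. A generator $\mu$ of $\ker\Phi$ lies in $L$. If $\Phi'$ is a second height function, whose data we mark with primes, then $|\det(\mu,\mu')|=2|AB'-A'B|$. Therefore,
\begin{equation}\label{eq:det}
\text{$\mu$ and $\mu'$ form a basis of $L$}\iff AB'-A'B=\pm p.
\end{equation}

We will use two classical results. Brown \cite[Section 4]{Brown} proved that if $\Phi$ maps a two-generator group with one cyclically reduced relator onto $\Z$ and is non-zero on both generators, then $\ker\Phi$ is finitely generated provided that $\Phi$ attains its maximum once and its minimum once on the initial segments of the relator. Stallings \cite{Stallings} proved that if $E$ is a compact, irreducible three-manifold and $\pi_1(E)\to\Z$ is a surjection whose kernel is finitely generated and not of order two, then $E$ fibers over the circle and the kernel is the group of the fiber.

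\begin{proposition}\label{prop:filling}
Suppose that $a$ is a single characteristic curve, and let $\mu$ generate the kernel of a height function $\Phi$. Then $E(\mu)\cong S^1\tw S^2$ if and only if $\Phi$ is good. In this case, $E$ fibers over the circle, and the fiber is a planar surface with $2p$ boundary components of slope $\mu$.
\end{proposition}

\begin{proof}
Let $h$ be affine with linear part $\Phi$ and odd on the black squares. Its $p$ values on the vertices of $S$ are distinct modulo $2p$. So $\Phi$ is good if and only if these values are consecutive odd numbers.

Let $E_\Phi$ be the infinite cyclic cover of $E$ given by $\Phi$, and let $\Lambda=\Z[\tau^{\pm1}]$. The manifold $E$ retracts to a complex with 1--cells $e_1,e_2$ and one 2--cell. In the cover, the boundary of a unit square is $(1-\tau^{\Phi(e_2)})e_1+(\tau^{\Phi(e_1)}-1)e_2$, which is $\tau-1$ times a generator of the module of 1--cycles. A strand is the sum of the boundaries of the squares in $S$. Hence,
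$$H_1(E_\Phi)\cong\Lambda/\big((\tau-1)\Delta\big),\qquad\text{where }\Delta=\sum_{z\in S}\tau^{h(z)}.$$

Suppose that $E(\mu)\cong S^1\tw S^2$. Its infinite cyclic cover is simply connected, so $H_1(E_\Phi)$ is generated by the lifts of $\mu$. These classes are fixed by $\tau^{2p}$, since $\Phi(L)=2p\Z$. So $(\tau-1)\Delta$ divides $\tau^{2p}-1$, and comparing degrees shows that the exponents of $\Delta$ are consecutive odd numbers.

Conversely, suppose that $\Phi$ is good. The word read by $a$ alternates between the two generators, so it is cyclically reduced. Along a strand, $\Phi$ attains its maximum only once, at the top corner of the highest square of $S$, and similarly for the minimum. By Brown's theorem, the kernel of $\pi_1(E)\to\Z$ is finitely generated. It is infinite, since $H_1(E_\Phi)$ has rank $2p-1$. Neither $\Z$ nor a non-trivial free product has an infinite, finitely generated, normal subgroup of infinite index, so $E$ is irreducible by the Poincar\'e Conjecture. By Stallings' theorem, $E$ fibers. The fiber is orientable because $\Phi$ reduces to $w_1$. It has $2p$ boundary components of slope $\mu$ and first Betti number $2p-1$, so it is planar. Thus, $E(\mu)$ is a non-orientable $S^2$--bundle over the circle.
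\end{proof}

Goodness can be expressed arithmetically.

\begin{lemma}\label{lem:criterion}
In any model with $J=\{-n,\ldots,n\}$, a height function is good if $n\equiv(A-1)\delta\pmod2$ and the following hold modulo $2p$:
\begin{itemize}
\item[(U)] $j\delta\in J$ whenever $|j|<|A|$ and $j\not\equiv A\pmod2$;
\item[(V)] $p+j\delta\notin J$ whenever $|j|<|B|$ and $j\not\equiv B\pmod2$.
\end{itemize}
Conversely, if $a$ is a single characteristic curve, then every good height function satisfies {\rm(U)} and {\rm(V)}.
\end{lemma}

\begin{proof}
Let $h$ be affine with linear part $\Phi$ and odd on the black squares. It is integral on $\Z^2$, where $\chi=(p+\delta)h+\kappa$ for some constant $\kappa\in\Z/2p$. The squares $z\pm u/2$ are black exactly when $h(z)\not\equiv A\pmod 2$. The segment between them meets a line $h\in2p\Z$ exactly when $h(z)$ is congruent modulo $2p$ to one of the numbers $j$ in (U), and it is absent from the graph exactly when $\chi(z)\in J$. The $v$--edges are similar. So the black graph misses the lines if and only if $(p+\delta)j+\kappa$ lies in $J$ for each $j$ in (U) and outside $J$ for each $j$ in (V). When $\kappa=p(A-1)$, these conditions are (U) and (V).

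For the first claim, take $h=\Phi+p(A-1)$. This has $\kappa=p(A-1)$, and the parity hypothesis says that it is odd on the black squares.

For the converse, let $h$ show that $\Phi$ is good, and translate $S$ so that $h$ takes the values $1,3,\ldots,2p-1$ on its vertices. By Lemma \ref{lem:tree}, $S$ is preserved by $z\mapsto\ell-z$ for some $\ell\in L$. This map negates $\chi$ and takes $h$ to $2p-h$, so $\kappa\in\{0,p\}$. If $A$ is odd, then $j=0$ occurs in (U), so $\kappa\in J$ and $\kappa=0$. If $A$ is even, then $j=0$ occurs in (V), so $\kappa\notin J$ and $\kappa=p$.
\end{proof}

Finally, when we come to construct examples, the connectivity of $a$ will be automatic.

\begin{lemma}\label{lem:connected}
If a model has two linearly independent good height functions, then $a$ is a single characteristic curve.
\end{lemma}

\begin{proof}
Each component of the black graph lies in a parallelogram, so all strands are closed. Thus, each component $a_0$ of $a$ is null-homologous in $H$, and $a_0=iD_1+jD_2$ in $H_1(\partial H)$ for some $i$ and $j$. The curve $a_0$ meets $D_1$ and $D_2$ alternately, so $[a_0](D_1)=[a_0](D_2)>0$. In particular, it is non-separating. Since $[a_0](a_0)=0$, we have $j=-i$. So the mod 2 class of $a_0$, being non-zero, is $D_1+D_2$, which is dual to $w_1$.

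By Lemma \ref{lem:parallel}, $a$ consists of some number $N$ of parallel curves. Their co-orientations agree, since $D_1$ crosses each of them positively, so $[a]=N[a_0]$. By (\ref{eq:class}), $N$ divides $2p$ and the image of $\chi$ lies in $N\Z/2p\Z$. Hence $N=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\T$ be a trisection with a diagram $(H,a,\mu,\mu')$ in which $a$ is not a meridian of $H$. By Proposition \ref{prop:model}, Lemma \ref{lem:tree}, and the moves (M1) and (M3), we may take $(H,a)$ to be a model with $J=\{-n,\ldots,n\}$ and $n\leq m$. Since $m+n=p-1$, we have $2n<p$.

The slopes $\mu$ and $\mu'$ form a basis of $L$. The group $\pi_1(X)$ is a quotient of $\pi_1(X_1)\cong\Z$, so
$$\pi_1(X)=H_1(X)=\Z^2/L\cong\Z/2p,$$
where the last isomorphism is $\chi$. The maps $\Phi\colon H_1(E)\to H_1(E(\mu))\cong\Z$ and $\Phi'\colon H_1(E)\to H_1(E(\mu'))\cong\Z$ are height functions, which are good by Proposition \ref{prop:filling}. Together with the model, they determine $\T$. A generator of $H_1(\partial X_2)$ is a loop that crosses $a$ once, so (\ref{eq:class}) gives
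\begin{equation}\label{eq:nu}
\nu_1=\pm(p+\delta),\qquad\nu_2=\pm1,\qquad\nu_3=\pm(p+\delta').
\end{equation}

Assume for now that $p\geq2$. Then $\delta$ and $\delta'$ are prime to $p$, hence non-zero. The tree $S$ has a $u$--edge, and height functions are injective on its vertices, so $A$ and $A'$ are non-zero. By changing the signs of $\Phi$ and $\Phi'$, exchanging $X_1$ and $X_3$ if necessary, and applying (M1) and (M2), we arrange that
\begin{equation}\label{eq:normal}
0<A\leq A',\qquad\delta'>0,\qquad AB'-A'B=p.
\end{equation}

Evaluating $\chi$ on $e_1$ and $e_2$ gives $\delta(A\pm B)\equiv\delta'(A'\pm B')\pmod{2p}$. So $\eta=\delta A-\delta'A'$ satisfies $\eta\equiv-\eta\equiv\delta B-\delta'B'$. Moreover,
$$p\delta'=A(\delta'B'-\delta B)+B(\delta A-\delta'A')\equiv(A+B)\eta\equiv\eta,$$
and we conclude that
\begin{equation}\label{eq:compat}
\delta A-\delta'A'\equiv\delta B-\delta'B'\equiv p\delta'\pmod{2p}.
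\end{equation}

We will twice use the following observation. If the terms of an arithmetic progression modulo $N$ have representatives in $[-r,r]$, where $4r<N$, then these representatives form an arithmetic progression of integers. This is because their consecutive differences are congruent and lie in $[-2r,2r]$.

\begin{lemma}\label{lem:bounds}
If $A\geq2$, then $(A-1)|\delta|\leq n$ and $(|B|-1)|\delta|\leq m$. The same holds for $\Phi'$.
\end{lemma}

\begin{proof}
By (U) and the observation, the representatives in $[-n,n]$ of the residues $j\delta$ form an arithmetic progression, which is symmetric about zero. So they are the numbers $jd$ for an integer $d\equiv\delta\pmod p$ with $(A-1)|d|\leq n$. Since $d\neq0$, we have $n\geq1$. Thus, $S$ has a $v$--edge, and $B\neq0$.

If $A$ is even, then $j=1$ occurs in (U), so $d\equiv\delta\pmod{2p}$. If $A$ is odd, then $j=1$ occurs in (V), so $d\not\equiv p+\delta\pmod{2p}$. In both cases $d=\delta$, which proves the first inequality.

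By (V), the numbers $j|\delta|$ with $0\leq j<|B|$ and $j\not\equiv B\pmod 2$ avoid the $2n+1$ integers from $m+1=p-n$ to $p+n$. They begin at $0$ or at $|\delta|\leq m$ and increase in steps of $2|\delta|\leq2n$. So they never exceed $m$.
\end{proof}

\begin{lemma}\label{lem:big}
If $A\geq2$, then $|\delta|+|\delta'|<p$, and one of $|\delta|$ and $|\delta'|$ equals one.
\end{lemma}

\begin{proof}
Put $d=|\delta|$ and $d'=|\delta'|$. By Lemma \ref{lem:bounds}, we have $d\leq n$, $|\delta A|\leq n+d$, and $|\delta B|\leq m+d$, and likewise with primes. This gives the first claim. It also shows that the two differences in (\ref{eq:compat}) have absolute value at most $2m+2n<2p$. They are not both zero, since $AB'\neq A'B$, so each of them is $\pm p$.

Choose signs so that $(\alpha,\alpha')=\pm(\delta A,\delta'A')$ and $(\beta,\beta')=\pm(\delta B,\delta'B')$ satisfy $\alpha'=\alpha-p$ and $\beta'=\beta-p$. Then
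$$p\,dd'=|\alpha\beta'-\alpha'\beta|=p\,|\beta-\alpha|,$$
so one of $\beta-\alpha'$ and $\alpha-\beta'$ equals $p+dd'$. Both are at most $m+n+d+d'=p-1+d+d'$. It follows that $(d-1)(d'-1)\leq0$.
\end{proof}

Now suppose that $A=1$. Then $B$ is even and $B'=A'B+p$. Since $A'+B'$ is odd, we have $A'\equiv p+1\equiv\delta'\pmod2$. By (\ref{eq:compat}), $\delta\equiv(p+A')\delta'$, or equivalently,
\begin{equation}\label{eq:product}
p+\delta\equiv(p+A')(p+\delta')\pmod{2p}.
\end{equation}
If we write $\sigma=A'\delta'$, then condition (V) for $\Phi$ becomes
\begin{equation}\label{eq:V}
|j\sigma-\ell p|>n\quad\text{for all odd $j$ with $|j|<|B|$ and all $\ell\not\equiv\delta'\pmod2$.}
\end{equation}

\begin{lemma}\label{lem:small}
If $A=1$, then $q_2=\delta'$ and $q_3=A'$. If in addition $q_3=1$, then $n=0$. If instead $q_2,q_3\geq2$, then $n=q_2(q_3-1)$ and the type of $\T$ is of the form {\rm(c)}.
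\end{lemma}

\begin{proof}
Lemma \ref{lem:bounds} gives $A'\leq n+1<p$, so the first claim follows from (\ref{eq:nu}) and (\ref{eq:product}).

Suppose that $A'=1$. Then $p$, $B$, and $B'$ are even, and $\delta'$ is a unit modulo $2p$. By (\ref{eq:V}), $j\delta'\notin J$ for odd $j$ with $|j|<|B|$. By (V) for $\Phi'$, $(p+j)\delta'\notin J$ for odd $j$ with $|j|<|B'|$. Since $|B|+|B'|\geq p$, these two lists together contain every odd residue. So $J$ contains no odd residue, and $n=0$.

Suppose that $A',\delta'\geq2$. By Lemma \ref{lem:bounds}, $\sigma-\delta'\leq n$ and $|B'|\delta'\leq m+\delta'\leq m+n<p$. Therefore,
$$|B|\sigma=\delta'|B'-p|>(\delta'-1)p.$$
Let $\ell$ satisfy $|\ell|<\delta'$ and $\ell\not\equiv\delta'\pmod2$. Since $B$ is even and $|\ell p|<|B|\sigma$, there is an odd $j$ with $|j|<|B|$ and $|j\sigma-\ell p|\leq\sigma$. By (\ref{eq:V}), $\ell p$ is then congruent modulo $2\sigma$ to an integer $r_\ell$ with $|r_\ell|<\sigma-n\leq\delta'$.

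As $4(\delta'-1)<2\sigma$, the observation shows that $r_\ell=\ell\rho$ for an integer $\rho\equiv p\pmod\sigma$. Here $\rho\neq0$, because $\delta'$ is prime to $p$. Taking $\ell=\delta'-1$, we obtain
$$(\delta'-1)|\rho|<\sigma-n\leq\delta'.$$
Hence, $\rho=\pm1$ and $n=\sigma-\delta'=q_2(q_3-1)$.

Write $p=e\sigma+\rho$, so that $e\geq1$. If $\delta'$ is even, then $\ell=1$ is allowed, so $p\equiv\rho\pmod{2\sigma}$ and $e$ is even. If $\delta'$ is odd, then $p$ is even and $\sigma$ is odd, so $e$ is odd. If $e=1$, then $A'\geq3$ and $n\geq2\sigma/3\geq2(p-1)/3$, contrary to $2n<p$. So $e$, $\delta'$, and $A'$ are at least two and have the same parity. Finally,
$$(p+e)(p+\delta')(p+A')\equiv p+e\sigma\equiv-\rho\pmod{2p},$$
which shows that $q_1=e$.
\end{proof}

We can now assemble the classification.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:HK} and \ref{lem:reducible}, either $\T$ is one of the sums in (1), or it is a $(2;1,1,1)$--trisection to which the discussion above applies, so that $\pi_1(X)\cong\Z/2p$. A reducible trisection has $\Nn$ as a summand and hence has infinite fundamental group. This proves (1) and the first two claims of (2). It also shows that if $\T$ is irreducible, then the discussion applies to every ordering of its sectors. We consider three cases and then turn to existence.

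\smallskip
\emph{Case 1: $p=1$.} There is only one model, with $J=\{0\}$ and $s=t=1$, and (M4) is always allowed. The moves (M2), (M3), and (M4) perform the Euclidean algorithm with even quotients on the coprime pair $(A,B)$, whose sum is odd, and bring it to $(\pm1,0)$. Then $B'=\pm1$ and $A'$ is even. The moves $u\mapsto u\pm2v$ now make $A'=0$ without changing $(A,B)$. So there is at most one such trisection, and it has type (a). The trisection of $\RP^4$ in \cite{MN} shows that there is one.

\smallskip
\emph{Case 2: some $q_i=1$.} Then $p$ is even and $(p+1)^2\equiv1\pmod{2p}$. So the hypothesis says that two of the $\nu_i$ differ by the factor $\pm(p+1)$, and it does not depend on the ordering. Permute the sectors cyclically so that $q_3=1$. The type is now of the form (b).

By (\ref{eq:nu}), $p+\delta\equiv\pm\delta'\pmod{2p}$, so $|\delta|+|\delta'|\geq p$. Lemmas \ref{lem:big} and \ref{lem:small} give $A=A'=1$ and $n=0$. In particular, there was no need to exchange $X_1$ and $X_3$ in (\ref{eq:normal}). Since $B'=B+p$ and $\chi=(p+q_2)\Phi'$, the model and both height functions are determined by the type and the even integer $B$. The move (M4) replaces $B$ with $B+2$, and it is always allowed because $J=\{0\}$ and $s$ is odd. So $\T$ is determined by its type.

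\smallskip
\emph{Case 3: $p\geq2$ and no $q_i$ equals one.} By (\ref{eq:nu}), neither $|\delta|$ nor $|\delta'|$ equals one. Lemmas \ref{lem:big} and \ref{lem:small} show that, after possibly exchanging $X_1$ and $X_3$, the type is of the form (c), and
\begin{equation}\label{eq:standard}
n=q_2(q_3-1),\quad A=1,\quad A'=q_3,\quad B'=q_3B+p,\quad\chi=(p+q_2)\Phi',
\end{equation}
where $B$ is even.

We first check that the original type determines whether the exchange was made. Reversing the order of the sectors replaces the entries of a type of the form (c) with numbers $q_i^*\equiv\pm q_{i+1}q_{i+2}\pmod p$, in some order. Since $q_{i+1}q_{i+2}\leq(p+1)/2$, we have $q_i^*\geq q_{i+1}q_{i+2}-1\geq q_{i+1}+1$. So $q_1^*q_2^*q_3^*>p+1$, and the reversed type is not of the form (c).

It remains to show that the choice of $B$ does not matter. By Lemma \ref{lem:bounds}, $(|B'|-1)q_2\leq m$, and the even numbers $B$ satisfying this inequality are consecutive. Suppose that $B$ and $B+2$ both satisfy it. The larger of $|B'|$ and $|B'+2q_3|$ is $|B'+q_3|+q_3$, so
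$$q_2|B'+q_3|\leq m-n=p-2n-1.$$
Since $s\equiv p+q_2(B'+q_3)\pmod{2p}$, it follows that $J\cap(J+s)=\emptyset$. Thus, (M4) is allowed, and it takes the data (\ref{eq:standard}) for $B$ to the data for $B+2$. So $\T$ is determined by its type.

\smallskip
\emph{Existence.} Given a type of the form (b) or (c), choose an even integer $B$ such that $|q_3B+p|\leq q_3$, and define $n$, $\Phi$, $\Phi'$, and $\chi$ by (\ref{eq:standard}). Put $\sigma=q_2q_3$. We have $n\leq m$, since $n=0$ for (b) and $p-1\geq2\sigma-2\geq2n$ for (c). The values of $\Phi$ on $e_1$ and $e_2$ are $1\pm B$, and those of $\Phi'$ are $q_3\pm B'$. Each pair is odd and coprime, and $\Phi'\equiv(p+q_3)\Phi\pmod{2p}$. So we have a model with two height functions, for which $\delta'=q_2$ and (\ref{eq:product}) holds.

We verify the hypotheses of Lemma \ref{lem:criterion}. For $\Phi'$, the parity condition and (U) hold because $n=(A'-1)\delta'$, and (V) holds because $(|B'|-1)\delta'\leq n\leq m$. For $\Phi$, the parity condition holds because $n$ is even, (U) is trivial, and (V) is (\ref{eq:V}).

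For type (b), the number $j\sigma-\ell p$ in (\ref{eq:V}) is odd and $n=0$, so (\ref{eq:V}) holds. For type (c), we have $\ell p=\ell q_1\sigma\pm\ell$ with $\ell q_1$ even. If $|\ell|<q_2$, then
$$|j\sigma-\ell p|\geq\sigma-|\ell|>\sigma-q_2=n.$$
If $|\ell|>q_2$, then $|j|\sigma\leq|B|\sigma-\sigma\leq q_2(p+q_3)-\sigma=q_2p$, so $|j\sigma-\ell p|\geq p>n$.

Thus, both height functions are good. By Lemma \ref{lem:connected}, $a$ is a single characteristic curve. By Lemma \ref{lem:tree}, (\ref{eq:det}), and Proposition \ref{prop:filling}, $(H,a,\mu,\mu')$ is a Heegaard-Kirby diagram. By (\ref{eq:nu}) and (\ref{eq:product}), its trisection has the prescribed $p$, $q_2$, and $q_3$, and these determine $q_1$.
\end{proof}

\begin{remark}
The smallest type of the form (c) is $(7;2,2,2)$. It is realized by the model with $J=\{-2,\ldots,2\}\subset\Z/14$, $s=3$, and $t=5$. Measured from its center, the tree $S$ has vertices $(0,0)$, $\pm(1,1)$, $\pm(1,-1)$, and $\pm(0,2)$. Each of the height functions $\Phi(i,j)=-i+3j$ and $\Phi'(i,j)=5i-j$ takes the values $0,\pm2,\pm4,\pm6$ on these seven points.
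\end{remark}

\section{Applications to fundamental groups and Dehn surgery}\label{sec:apps}

In this section, we prove the two corollaries and discuss what the classification leaves open.

\begin{proof}[Proof of Corollary \ref{cor:groups}]
By Theorem \ref{thm:main}, the groups in question are the groups $\Z/2p$ for which $p$ appears in (a), (b), or (c). Every even $p$ appears, in the type $(p;p-1,1,1)$. An odd $p>1$ appears only in (c), with all $q_i$ even, so $p\equiv\pm1\pmod8$. Conversely, $(8k\pm1;2k,2,2)$ is of the form (c) for every $k\geq1$.
\end{proof}

There are non-orientable four-manifolds with Euler characteristic one and fundamental group $\Z/2p$ for every $p\geq1$, such as the manifolds $M_{1,p}$ of \cite{BM}. The Euler characteristic and the rank of the group are consistent with genus two, but Corollary \ref{cor:groups} shows that the trisection genus is at least three whenever $p\equiv\pm3\pmod8$.

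\begin{proof}[Proof of Corollary \ref{cor:knots}]
The knot of a Heegaard-Kirby diagram has such a surgery by definition. Conversely, let $H$ be the exterior of the union of $K$ and an unknotting tunnel, and let $a$ be the boundary of the cocore of the tunnel. Since $\partial E$ is a torus, $a$ is characteristic. With the meridian $\mu$ of $K$ and the surgery slope $\mu'$, we obtain a Heegaard-Kirby diagram.

If $a$ were a meridian of $H$, then, as in Lemma \ref{lem:reducible}, $K$ would be a core of the genus one splitting of an $S^3$ summand, and it would bound a disk. So the trisection is irreducible and appears in Theorem \ref{thm:main}(3). It determines $K$ by Remark \ref{rmk:unique}. The fibration in Proposition \ref{prop:filling} extends to a fibration of $E(\mu)$ by spheres, each of which meets $K$ transversely in $2p$ points.
\end{proof}

The surgery theorem used in \cite{MSZ} begins from the fact that knots in $S^1\times S^2$ are determined by their complements \cite{Gabai}. Most of the knots of type (c) show that this fails in $S^1\tw S^2$.

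\begin{proposition}
Suppose that $\T$ has type {\rm(c)} with $q_1q_2>q_3+2$. Then the cores of $E(\mu)$ and $E(\mu')$ are inequivalent knots in $S^1\tw S^2$ with the same exterior.
\end{proposition}

\begin{proof}
We use the model (\ref{eq:standard}). The first homology of the universal abelian cover of $E$ is the quotient of $\Z[\Z^2]$ by the sum of the vertices of $S$. So an equivalence of the two knots would induce an automorphism of $\Z^2$ that carries $\Phi$ to $\pm\Phi'$ and preserves the vertex set of $S$ up to translation.

This set consists of all the black squares in a parallelogram $0<h,h'<2p$. Since $A=1$ and $A'=q_3$, at least $p-q_3-1$ of its members remain in it after translation by $u$. The same would then hold for some vector $u'$ with $\Phi'(u')=\pm2$. Writing $\Phi(u')=2k$, we would have $|k|\leq q_3+1$. On the other hand, $\Phi'\equiv(p+q_3)\Phi\pmod{2p}$ gives $kq_3\equiv\pm1\pmod p$. So $k\equiv\pm q_1q_2\pmod p$ and $|k|\geq q_1q_2-1$, a contradiction.
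\end{proof}

Theorem \ref{thm:main} provides a diagram for every non-orientable four-manifold of trisection genus two, and different values of $p$ give different manifolds. However, it classifies trisections, and we have not determined when two types with the same $p$ describe the same manifold. We close with this question.

\begin{question}
For which pairs of types in Theorem \ref{thm:main} are the underlying four-manifolds diffeomorphic?
\end{question}

\end{document}
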